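\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Stable}{Stable}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lf}{L_{n}^{f}}

\begin{document}

\title{Finite localization of complexes of $BP_{*}BP$-comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hovey's theorem that $\Stable(E(n)_{*}E(n))$ is
the finite localization of $\Stable(BP_{*}BP)$ away from
$BP_{*}/I_{n+1}$. We obtain it in its strong form, as a Quillen
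equivalence whose two functors preserve and reflect weak equivalences, and
for every Landweber exact theory of height $n$. The method is to write
down the localization functor on chain complexes and to verify the formula
directly, using truncation and the Landweber filtration theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to simplify the comparison between the stable
homotopy categories of $BP_{*}BP$-comodules and $E(n)_{*}E(n)$-comodules.
For a well-behaved Hopf algebroid $(A,\Gamma)$,
Hovey~\cite{hovey-homotopy} defined $\Stable(\Gamma)$ by inverting the
homotopy isomorphisms in the category $\Ch(\Gamma)$ of unbounded complexes
of comodules. It refines the derived category: its unit is small, and it
may contain nonzero complexes without homology. When $\Gamma=BP_{*}BP$, we
can localize it away from the small object $BP_{*}/I_{n+1}$, and we write
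$\Lf$ for this localization.

Fix a prime $p$ and an integer $n\geq 0$. Let $E$ be a commutative ring
spectrum, Landweber exact over $BP$, such that $E_{*}/I_{n}\neq 0$ and
$E_{*}/I_{n+1}=0$. The basic example is $E(n)$. Let
$\Phi_{*}=E_{*}\otimes_{BP_{*}}(-)$, and let $\Phi^{*}$ be its right
adjoint. The following is the main result of~\cite{hovey-chromatic}, where
it appears as Theorem~C and, in the stronger form given here, as
Theorem~4.16.

\begin{main}[Hovey]\label{main-A}
The functor
\[
\Phi_{*}\colon \Lf\Ch(BP_{*}BP)\longrightarrow \Ch(E_{*}E)
\]
is a Quillen equivalence, and both $\Phi_{*}$ and $\Phi^{*}$ preserve and
reflect weak equivalences. The induced equivalence
\[
\Lf\Stable(BP_{*}BP)\simeq \Stable(E_{*}E)
\]
is exact and symmetric monoidal.
\end{main}

Hovey first proves, by a separate argument, that $\Phi_{*}$ preserves
homotopy isomorphisms. He then reduces the theorem to a statement about
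the unit object and splits that statement into the heights
$0\leq k\leq n$ by means of Bousfield classes. A Tor computation removes a
cofibrant replacement, and each height is finally settled by an
equivalence of localized Hopf algebroids from~\cite{hovey-hopf}. The
theorem was later recast in terms of ind-categories, and extended to pairs
of heights, by Barthel, Heard and
Valenzuela~\cite[Section~8]{barthel-heard-valenzuela}. It also enters the
algebraic chromatic theory of Barthel and Heard~\cite{barthel-heard}.

We begin instead with a formula for $\Lf$. Write $LE_{*}$ for the cobar
resolution of $E_{*}$ as an $E_{*}E$-comodule.

\begin{main}\label{main-B}
For every complex $X$ of $BP_{*}BP$-comodules, the natural map
\[
\eta_{X}\colon X\longrightarrow TX=\Phi^{*}(LE_{*}\wedge\Phi_{*}X)
\]
is an $\Lf$-equivalence, and $TX$ is $\Lf$-local.
\end{main}

The complex $TX$ is local by adjunction. The cone of $\eta_{X}$ becomes
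exact after applying $\Phi_{*}$, so its homology is killed by $\Phi_{*}$.
Homology does not control a general object of $\Stable(BP_{*}BP)$, but it
does control a complex that is bounded above. Since $T$ preserves filtered
colimits and preserves the property of being bounded above, this is
enough. Theorem~\ref{main-A} then takes a few lines, and the preservation
of homotopy isomorphisms by $\Phi_{*}$ comes out as a consequence. None of
the five steps of Hovey's proof listed above is needed, nor is any
structure theorem for $E_{*}E$-comodules. We rely only on the general
foundations of~\cite{hovey-homotopy}, standard model category theory, and
the filtration theorem of Landweber~\cite{landweber}.

Theorem~\ref{main-B} is itself a formal consequence of Hovey's results, so
our contribution is its direct proof. The formula is the chain-level
version of the identity $L_{n}=\Phi^{*}\Phi_{*}$ that Hovey and
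Strickland~\cite{hovey-strickland} proved for the abelian category of
comodules. The strategy also has a familiar model in algebraic geometry.
Restriction to an open subscheme has a fully faithful right adjoint, and
the cone of the unit is supported on the closed complement. For categories
of sheaves similar to $\Stable(\Gamma)$, see
Krause~\cite[Section~6]{krause}, Gaitsgory~\cite[Section~4.1]{gaitsgory},
and Efimov and Positselski~\cite{efimov-positselski}.

Section~\ref{sec-comod} collects what we need about comodules, and
Section~\ref{sec-stable} does the same for $\Stable(\Gamma)$ and $\Lf$.
Both theorems are proved in Section~\ref{sec-localization}. Numbered
references to~\cite{hovey-chromatic} follow its arXiv version.

\section{Comodules}\label{sec-comod}

In this section we fix notation and prove two lemmas about abelian
categories of comodules. From now on,
\[
(A,\Gamma)=(BP_{*},BP_{*}BP),\qquad B=E_{*},\qquad
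\Gamma_{B}=E_{*}E=B\otimes_{A}\Gamma\otimes_{A}B.
\]
Thus $A=\Z_{(p)}[v_{1},v_{2},\dotsc]$ and $I_{k}=(v_{0},\dotsc,v_{k-1})$,
where $v_{0}=p$. Comodules are graded, $s$ is the shift of grading, and
$\wedge$ is the tensor product. Landweber exactness says that
$\Phi_{*}M=B\otimes_{A}M$ is an exact functor from $\Gamma$-comodules to
$\Gamma_{B}$-comodules. By our hypothesis on $E$, we have
$\Phi_{*}(A/I_{k})=0$ if and only if $k>n$.

A comodule is \textbf{dualizable} if it is finitely generated and
projective over the base ring. Both $(A,\Gamma)$ and $(B,\Gamma_{B})$ are
Adams Hopf algebroids, and we use the following consequences
freely~\cite[Section~1]{hovey-homotopy}. The comodules form a Grothendieck
category, generated by the dualizable ones. A comodule is finitely
presented in the categorical sense exactly when it is so over the base
ring. Every comodule is a filtered colimit of finitely presented
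comodules, and is the directed union of its finitely generated
subcomodules. Every finitely generated comodule is a quotient of a
dualizable one.

The one deeper fact we need is the Landweber filtration
theorem~\cite[Theorem~2.3]{landweber}.

\begin{theorem}\label{thm-Landweber}
A finitely presented $\Gamma$-comodule has a finite filtration by
subcomodules whose quotients are of the form $s^{t}A/I_{k}$, with $t\in\Z$
and $0\leq k<\infty$.
\end{theorem}

\begin{lemma}\label{lem-resolution}
A finitely presented $\Gamma$-comodule $M$ has a finite resolution by
dualizable comodules.
\end{lemma}

\begin{proof}
Every finitely presented $A$-module is extended from some
$\Z_{(p)}[v_{1},\dotsc,v_{m}]$. This ring is Noetherian of finite global
dimension, and $A$ is free over it. Hence $A$ is coherent and $M$ has
finite projective dimension over $A$. Map a dualizable comodule onto $M$,
then another onto the kernel, and so on. All the kernels are finitely
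presented, and one of them is projective over $A$, hence dualizable.
\end{proof}

Parts~(a) and~(b) of the next lemma, with their proofs, are due to Hovey
and Strickland~\cite[Theorem~2.5]{hovey-strickland},
\cite[Section~1]{hovey-strickland-local}.

\begin{lemma}\label{lem-adjoint}
\begin{enumerate}
\item[(a)] The counit $\Phi_{*}\Phi^{*}N\to N$ is an isomorphism for every
$\Gamma_{B}$-comodule $N$.
\item[(b)] The functor $\Phi^{*}$ preserves filtered colimits.
\item[(c)] Every dualizable $\Gamma_{B}$-comodule $Q$ is a retract of
$\Phi_{*}M$ for some finitely presented $\Gamma$-comodule $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $B$-module $V$, adjunction gives
$\Phi^{*}(\Gamma_{B}\otimes_{B}V)=\Gamma\otimes_{A}V$, and the counit is
the canonical isomorphism
$B\otimes_{A}\Gamma\otimes_{A}V\cong\Gamma_{B}\otimes_{B}V$. Any $N$ is
the kernel of a map between such extended comodules. As $\Phi_{*}\Phi^{*}$
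is left exact, (a) follows.

If $P$ is a dualizable $\Gamma$-comodule, then $P$ and $\Phi_{*}P$ are
finitely presented. So for a filtered diagram $N_{i}$, the functor
$\Hom_{\Gamma}(P,-)$ takes both sides of
$\colim\Phi^{*}N_{i}\to\Phi^{*}\colim N_{i}$ to
$\colim\Hom_{\Gamma_{B}}(\Phi_{*}P,N_{i})$. Generators detect
isomorphisms, which proves~(b).

For~(c), write $\Phi^{*}Q$ as a filtered colimit of finitely presented
comodules $M_{i}$. Then $Q\cong\colim\Phi_{*}M_{i}$ by~(a). Since $Q$ is
finitely presented, its identity map factors through some $\Phi_{*}M_{i}$.
\end{proof}

\section{The stable homotopy category}\label{sec-stable}

Here we recall the categories that appear in Theorem~\ref{main-A}, and
record how they behave under truncation and filtered colimits.
Differentials lower degree. A complex $X$ is \textbf{bounded above} if
$X_{k}=0$ for $k\gg 0$, and a comodule is regarded as a complex in degree
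$0$.

\subsection*{The homotopy model structure}

Let $(R,\Sigma)$ be an Adams Hopf algebroid. The cobar resolution $LR$ of
$R$ is a complex of extended comodules in degrees $\leq 0$. A chain map
$f$ is a \textbf{homotopy isomorphism} if $\Hom_{\Sigma}(P,LR\wedge f)$ is
a homology isomorphism for every dualizable $P$. Tensor products of
complexes are formed with direct sums. Inverting the homotopy isomorphisms
gives $\Stable(\Sigma)$, and we write $[X,Y]_{**}$ for its morphisms,
bigraded by suspension and internal shift. The next theorem lists the
foundations we use, all from~\cite{hovey-homotopy}.

\begin{theorem}\label{thm-model}
The homotopy isomorphisms are the weak equivalences of a proper,
cofibrantly generated, stable, symmetric monoidal model structure on
$\Ch(\Sigma)$, with the following properties.
\begin{enumerate}
\item[(a)] A map $f$ is a homotopy isomorphism if and only if $[P,f]_{**}$
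is bijective for every dualizable $P$.
\item[(b)] Chain homotopy equivalences are homotopy isomorphisms, and
homotopy isomorphisms are homology isomorphisms. A filtered colimit of
homotopy isomorphisms is a homotopy isomorphism.
\item[(c)] Short exact sequences of complexes give exact triangles in
$\Stable(\Sigma)$.
\item[(d)] Bounded complexes of dualizable comodules are cofibrant, and
$X\to LR\wedge X$ is a fibrant replacement of $X$.
\item[(e)] Base change along any map of Adams Hopf algebroids is a
symmetric monoidal left Quillen functor.
\end{enumerate}
\end{theorem}

For a complex $X$ with cycles $Z_{*}$, let $\tau_{k}X$ be the subcomplex
\[
\dotsb\to X_{k+2}\to X_{k+1}\to Z_{k}\to 0\to\dotsb.
\]
The union of these subcomplexes, as $k\to-\infty$, is $X$.

\begin{lemma}\label{lem-bounded}
A bounded complex lies in the triangulated subcategory of
$\Stable(\Sigma)$ generated by its homology comodules. In particular, a
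homology isomorphism of bounded complexes is a homotopy isomorphism.
\end{lemma}

\begin{proof}
The $\tau_{k}X$ form a finite filtration of a bounded complex $X$. The
quotient $\tau_{k}X/\tau_{k+1}X$ is the two-term complex
$X_{k+1}/Z_{k+1}\hookrightarrow Z_{k}$. It maps onto $H_{k}X$, placed in
degree $k$, with contractible kernel. The first statement now follows from
Theorem~\ref{thm-model}(b) and~(c). For the second, apply the first to the
mapping cone.
\end{proof}

\subsection*{Finite localization}

A complex $Y\in\Ch(\Gamma)$ is \textbf{$\Lf$-local} if
$[A/I_{n+1},Y]_{**}=0$. A map $f$ is an \textbf{$\Lf$-equivalence} if
$[f,Y]_{**}$ is bijective for all $\Lf$-local $Y$, and $X$ is
\textbf{$\Lf$-acyclic} if $[X,Y]_{**}=0$ for all such $Y$. It is immediate
that the $\Lf$-acyclic complexes form a thick subcategory of
$\Stable(\Gamma)$, closed under $s^{\pm1}$ and containing $A/I_{n+1}$. A
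map is an $\Lf$-equivalence exactly when its cone is $\Lf$-acyclic. By the
Yoneda lemma, an $\Lf$-equivalence between $\Lf$-local complexes is a
homotopy isomorphism.

The model category $\Lf\Ch(\Gamma)$ is the left Bousfield localization of
$\Ch(\Gamma)$ at the maps from $0$ to the bigraded shifts of $A/I_{n+1}$.
It exists and is cofibrantly generated because $\Ch(\Gamma)$ is left
proper and combinatorial~\cite[Theorem~4.7]{barwick}. It has the same
cofibrations and trivial fibrations as $\Ch(\Gamma)$, its weak
equivalences are the $\Lf$-equivalences, and its homotopy category is the
finite localization $\Lf\Stable(\Gamma)$.

The next lemma is standard: filtered colimits in $\Ch(\Gamma)$ are
homotopy colimits. The device in its proof is also used
in~\cite[Proposition~4.3]{hovey-chromatic}.

\begin{lemma}\label{lem-colimit}
A filtered colimit of $\Lf$-acyclic complexes is $\Lf$-acyclic.
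\end{lemma}

\begin{proof}
Diagrams in a cofibrantly generated model category have a model structure
with objectwise fibrations and weak equivalences, for which $\colim$ is
left Quillen~\cite[Section~11.6]{hirschhorn}. Let $F$ be a filtered
diagram of $\Lf$-acyclic complexes, and let $F'\to F$ be a cofibrant
replacement among diagrams in $\Ch(\Gamma)$. Then $\colim F'\to\colim F$
is a homotopy isomorphism by Theorem~\ref{thm-model}(b). Localization does
not change the trivial fibrations, so $0\to F'$ is a trivial cofibration
of diagrams in $\Lf\Ch(\Gamma)$. Hence $\colim F'$ is $\Lf$-acyclic.
\end{proof}

\section{Landweber exactness and finite localization}
\label{sec-localization}

We now prove Theorem~\ref{main-B} and deduce Theorem~\ref{main-A}.

\subsection*{The functor $T$}

Recall that $TX=\Phi^{*}(LB\wedge\Phi_{*}X)$, where $\Phi_{*}$ and
$\Phi^{*}$ are applied in each degree. The map $\eta_{X}\colon X\to TX$ is
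the adjoint of $\Phi_{*}X\to LB\wedge\Phi_{*}X$. Theorem~\ref{main-B}
rests on two propositions. The first computes maps into $TX$, and the
second gives a criterion for acyclicity.

\begin{proposition}\label{prop-maps}
For each finitely presented $\Gamma$-comodule $M$, there is an isomorphism
\[
[M,TX]_{**}\cong[\Phi_{*}M,\Phi_{*}X]_{**},
\]
natural in $X\in\Ch(\Gamma)$.
\end{proposition}

\begin{proof}
Choose a resolution $K\to M$ as in Lemma~\ref{lem-resolution}. Since
$\Phi_{*}$ is exact, Lemma~\ref{lem-bounded} shows that $K\to M$ and
$\Phi_{*}K\to\Phi_{*}M$ are both homotopy isomorphisms. The complex $K$ is
cofibrant, and $LB\wedge\Phi_{*}X$ is a fibrant replacement of
$\Phi_{*}X$. So the Quillen adjunction of Theorem~\ref{thm-model}(e) gives
\[
[M,TX]_{**}\cong[K,TX]_{**}\cong[\Phi_{*}K,LB\wedge\Phi_{*}X]_{**}
\cong[\Phi_{*}M,\Phi_{*}X]_{**}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-acyclic}
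If $C\in\Ch(\Gamma)$ is bounded above and $\Phi_{*}C$ is exact, then $C$
is $\Lf$-acyclic.
\end{proposition}

\begin{proof}
Suppose first that $C$ is a finitely presented comodule, so that
$\Phi_{*}C=0$. The exact functor $\Phi_{*}$ kills each quotient
$s^{t}A/I_{k}$ in a Landweber filtration of $C$, which forces $k>n$. These
quotients are $\Lf$-acyclic, by induction on $k$ and the exact sequences
\[
0\to s^{|v_{k}|}A/I_{k}\xrightarrow{v_{k}}A/I_{k}\to A/I_{k+1}\to 0.
\]
Hence $C$ is $\Lf$-acyclic.

Next let $C$ be any comodule with $\Phi_{*}C=0$. Its finitely generated
subcomodules are also killed by $\Phi_{*}$, so by Lemma~\ref{lem-colimit}
we may assume that $C=P/N$ with $P$ dualizable. Write $N$ as the directed
union of its finitely generated subcomodules $N_{i}$. The $B$-module
$\Phi_{*}P=\Phi_{*}N$ is finitely generated, so it equals $\Phi_{*}N_{i}$
for all large $i$. For these $i$, the comodule $P/N_{i}$ is finitely
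presented and killed by $\Phi_{*}$. Thus $C=\colim P/N_{i}$ is
$\Lf$-acyclic, again by Lemma~\ref{lem-colimit}.

In general, $\Phi_{*}H_{j}C=H_{j}\Phi_{*}C=0$, so every $H_{j}C$ is
$\Lf$-acyclic. Each $\tau_{k}C$ is bounded, and each of its homology
comodules is zero or one of the $H_{j}C$. It is therefore $\Lf$-acyclic by
Lemma~\ref{lem-bounded}, and so is $C=\colim\tau_{k}C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-B}]
Since $\Phi_{*}(A/I_{n+1})=0$, Proposition~\ref{prop-maps} shows that $TX$
is $\Lf$-local.

Let $C(X)$ be the mapping cone of $\eta_{X}$. By
Lemma~\ref{lem-adjoint}(a), the counit identifies $\Phi_{*}\eta_{X}$ with
the homology isomorphism $\Phi_{*}X\to LB\wedge\Phi_{*}X$. Hence
$\Phi_{*}C(X)$ is exact. If $X$ is bounded above, then so is $C(X)$,
because $LB$ lies in degrees $\leq 0$. In that case $C(X)$ is
$\Lf$-acyclic by Proposition~\ref{prop-acyclic}.

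An arbitrary $X$ is the union of the subcomplexes $X_{\leq m}$ formed by
its terms of degree at most $m$. The functors $\Phi_{*}$ and
$LB\wedge(-)$ preserve filtered colimits, as does $\Phi^{*}$ by
Lemma~\ref{lem-adjoint}(b). So $C(X)=\colim C(X_{\leq m})$, which is
$\Lf$-acyclic by Lemma~\ref{lem-colimit}.
\end{proof}

\subsection*{The Quillen equivalence}

With a formula for $\Lf$ available, we can read off the
$\Lf$-equivalences.

\begin{proof}[Proof of Theorem~\ref{main-A}]
For a map $f$ in $\Ch(\Gamma)$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $f$ is an $\Lf$-equivalence.
\item[(ii)] $Tf$ is a homotopy isomorphism.
\item[(iii)] $[\Phi_{*}M,\Phi_{*}f]_{**}$ is bijective for every finitely
presented $\Gamma$-comodule $M$.
\item[(iv)] $\Phi_{*}f$ is a homotopy isomorphism.
\end{enumerate}
Indeed, (i) and~(ii) are equivalent by Theorem~\ref{main-B}. Dualizable
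comodules are finitely presented, so (ii) and~(iii) are equivalent by
Proposition~\ref{prop-maps} and Theorem~\ref{thm-model}(a). Finally, (iii)
and~(iv) are equivalent by Lemma~\ref{lem-adjoint}(c) and
Theorem~\ref{thm-model}(a).

Thus $\Phi_{*}\colon\Lf\Ch(\Gamma)\to\Ch(\Gamma_{B})$ preserves and
reflects weak equivalences. Since $\Phi_{*}\Phi^{*}$ is isomorphic to the
identity, $\Phi^{*}$ does too. Localization does not change the
cofibrations, so $\Phi_{*}$ preserves them and is left Quillen. The
adjoint of a map $g\colon X\to\Phi^{*}Y$ is $\Phi_{*}g$ followed by the
counit, which is an isomorphism. So $g$ is a weak equivalence if and only
if its adjoint is one, and $\Phi_{*}$ is a Quillen equivalence.

By Theorem~\ref{thm-model}(e), the induced functor
$\Stable(\Gamma)\to\Stable(\Gamma_{B})$ is exact and symmetric monoidal.
We have shown that its kernel consists of the $\Lf$-acyclic complexes.
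These therefore form a tensor ideal, so the tensor product descends to the
quotient $\Lf\Stable(\Gamma)$, and the equivalence of this quotient with
$\Stable(\Gamma_{B})$ is exact and symmetric monoidal.
\end{proof}

\subsection*{Change of rings}

We end with the statement from which Hovey derives his change of rings
theorem for $\Ext$, and with it those of Miller--Ravenel and
Hovey--Sadofsky; see~\cite[Theorem~4.17 and
Corollary~4.19]{hovey-chromatic}.

\begin{corollary}
If $X,Y\in\Ch(\Gamma)$ and $Y$ is $\Lf$-local, then $\Phi_{*}$ induces an
isomorphism $[X,Y]_{**}\cong[\Phi_{*}X,\Phi_{*}Y]_{**}$.
\end{corollary}

\begin{proof}
Maps into an $\Lf$-local object are the same in $\Stable(\Gamma)$ and in
$\Lf\Stable(\Gamma)$. Now apply Theorem~\ref{main-A}.
\end{proof}

\end{document}
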